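\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\D}{\nabla}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of Quantitative Stratification for the Harmonic Map Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Cheeger-Haslhofer-Naber estimate $\Vol(T_r(\cS^j_{\eta,r}(u)))\leq Cr^{m+2-j-\eps}$ for the quantitative weakly singular strata of maps with bounded Dirichlet-energy and Struwe-energy. The proof consists of one blowup, applied to a finite configuration of points, and a pigeonhole argument along one chain of nested balls. It needs no quantitative cone-splitting, no separate estimate for quasi-static blowups, and no energy decomposition. It also shows that the bound for the Dirichlet-energy can be omitted.
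\end{abstract}

\section{Introduction and main result}

In this paper, we give a short and self-contained proof of the quantitative stratification theorem of Cheeger-Haslhofer-Naber \cite{CHN15}.

Let $M^m$ and $N\subset\R^d$ be closed Riemannian manifolds. The harmonic map flow is the gradient flow of the Dirichlet-energy of maps from $M$ to $N$. Building on Struwe's monotonicity formula \cite{Str88}, Chen-Struwe \cite{CS89} constructed global weak solutions and bounded the Hausdorff dimension of their singular sets. Lin-Wang \cite{LW99} improved the bound for targets without certain harmonic and quasi-harmonic spheres. In \cite{CHN15}, the latter result was strengthened to a Minkowski estimate, using the method of \cite{CN13a,CN13b,CHN13}. The main step there is a volume estimate that holds for every target, and this is the theorem we reprove.

\subsection{The quantitative stratification theorem}

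We use the setting of \cite{CHN15}. Distances between points $X=(x,t)$ and $Y=(y,s)$ of space-time are measured by $\max\{d_M(x,y),\abs{t-s}^{1/2}\}$. We write $P_r(X)$ for the open balls of this metric, $T_r$ for tubular neighborhoods, and $\Vol$ for the $(m+2)$-dimensional Hausdorff measure. We also put $P_r^-(X)=B_r(x)\times(t-r^2,t]$.

Fix a positive $R$ smaller than a quarter of the injectivity radius of $M$, and concentric balls $P_R\subset P_{2R}\subset P_{4R}$ in $M\times\R$. For $Y=(y,s)$, the generator of the parabolic dilations about $Y$ is the vector field
$$
Z_Y=(x-y)\cdot\D+2(t-s)\partial_t\, ,
$$
written in normal coordinates centered at $y$. Let $H^1_{\Lambda_1,\Lambda_2}(P_{4R},N)$ be the class of maps $u\in H^1_\loc(P_{4R},N)$ such that for all $Y=(y,s)\in P_{2R}$ the \emph{Dirichlet-energy} satisfies
\begin{equation}\label{dirichlet}
\sup_{\rho\leq 2R}\ \rho^{-m}\int_{P_\rho(Y)}\abs{\D u}^2\,dVdt\leq\Lambda_1\, ,
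\end{equation}
and the \emph{Struwe-energy} satisfies
\begin{equation}\label{struwe}
\int_{P^-_{2R}(Y)}\abs{Z_Yu}^2\, e^{-\frac{\abs{x-y}^2}{4\abs{t-s}}}\abs{t-s}^{-(m+2)/2}\,dVdt\leq\Lambda_2\, .
\end{equation}
The motivating examples are the Chen-Struwe solutions, but no equation is imposed on $u$.

The rescaling of $u$ at $Y$ by the factor $\rho$ is $u_{Y,\rho}(x,t)=u(\exp_y(\rho x),s+\rho^2t)$, where an orthonormal frame identifies $T_yM$ with $\R^m$. We use the same notation for maps on $\R^m\times\R$. Identities between Sobolev maps are understood almost everywhere.

\begin{definition}[Selfsimilar maps]
A map $\varphi\in H^1_\loc(\R^m\times\R,N)$ is \emph{backwardly selfsimilar} if $\varphi(\lambda x,\lambda^2t)=\varphi(x,t)$ for $t<0$ and $\lambda>0$. It is \emph{static} if it does not depend on $t\in\R$. A backwardly selfsimilar map is \emph{$j$-selfsimilar} if on $\{t<0\}$ it is invariant under translations by a linear subspace $V\subset\R^m$, where either $\dim V\geq j$, or $\dim V\geq j-2$ and $\varphi$ is static.
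\end{definition}

\begin{definition}[Quantitative strata]
Given an integer $j\geq0$, $\eta>0$ and $0<r<R$, let $\cS^j_{\eta,r}(u)$ be the set of all $X\in P_R$ such that
$$
\int_{P_1(0)}\abs{u_{X,\rho}-\varphi}^2>\eta
$$
whenever $\rho\in[r,R]$ and $\varphi$ is $(j+1)$-selfsimilar.
\end{definition}

The strata do not depend on the choice of frames. Allowing less regular comparison maps $\varphi$ would only make them smaller.

\begin{theorem}[Cheeger-Haslhofer-Naber]\label{t:main}
For all $\eps,\eta>0$ and $0\leq j\leq m+2$, every $u\in H^1_{\Lambda_1,\Lambda_2}(P_{4R},N)$ satisfies
\begin{equation}\label{volest}
\Vol\left(T_r(\cS^j_{\eta,r}(u))\right)\leq Cr^{m+2-j-\eps}\qquad(0<r<R)\, ,
\end{equation}
where $C<\infty$ depends only on $\eps,\eta,\Lambda_1,\Lambda_2$, the ball $B_{4R}\subset M$, and $N$.
\end{theorem}

\begin{remark}
The higher regularity results of \cite{CHN15} are deduced there from \eqref{volest} and an $\eps$-regularity lemma based on \cite{LW99}. That deduction uses only the statement of Theorem \ref{t:main}, and we do not repeat it.
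\end{remark}

\subsection{Relation to earlier proofs}

The proof in \cite{CHN15} has a geometric part and a combinatorial part. The geometric part consists of a quantitative rigidity lemma, a cone-splitting principle with six cases, its quantitative version, an induction on the number of approximate symmetries, and a further lemma for quasi-static maps, which are independent of time only up to some instant. The combinatorial part decomposes $P_R$ according to patterns of good and bad scales, bounds the number of patterns, and covers each piece recursively.

Focardi-Marchese-Spadaro \cite{FMS15} gave an abstract version of this scheme. It retains the induction and the decomposition, and does not cover parabolic problems. For stationary harmonic maps, Naber-Valtorta \cite{NV17} removed the $\eps$-loss by means of Reifenberg-type theorems. Their much longer argument was adapted to time slices of suitable solutions of the flow in \cite{FWWZ25}; see also \cite{Koi26} for a parabolic Reifenberg theorem.

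We simplify both parts. First, we blow up a \emph{finite separated set} of points of the stratum together with the map, and only afterwards choose the point and the scale at which to test for symmetry. In the limit there is an exact dichotomy. Either all the points lie in one time slice, or the limit map is static near one of them. Thus approximate symmetries never have to be propagated, and quasi-static maps need no estimate of their own. Second, instead of covering the stratum piece by piece, we repeatedly pass to a most populated smaller ball until one point is left. Only the bad scales of this one point enter the estimate.

Several ingredients are borrowed. The count of bad scales is the quantitative differentiation argument of \cite{CN13a,CHN15}. Lemma \ref{l:splitting} is a form of the cone-splitting principle of \cite{CHN15}, and of White's description of the spines of parabolic blowups \cite{Whi97}. Confining good points to a plane by one compactness argument is familiar from the proofs of Hausdorff estimates, see \cite[Sec. 3.4]{Sim96}. Pigeonholing through nested balls is a standard device in fractal geometry. Apart from elementary Riemannian geometry and basic facts about Sobolev spaces, everything we use is proved below.

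\medskip
\noindent\textbf{Organization of the paper.} In Section \ref{ss:scales}, we count the bad scales of a point. In Section \ref{ss:splitting}, we cover the points that are good at a given scale. In Section \ref{ss:conclusion}, we combine the two statements to prove Theorem \ref{t:main}.

\section{Volume estimates for the strata}

Throughout this section, $j,\eta,\Lambda_1,\Lambda_2,N$ and $P_{4R}\subset M\times\R$ are fixed, and all maps $u$ belong to $H^1_{\Lambda_1,\Lambda_2}(P_{4R},N)$.

\subsection{Good and bad scales}\label{ss:scales}

For $X\in P_R$ and $0<b<a\leq R$, let $\cW_{a,b}(u,X)$ be the integral in \eqref{struwe}, with $Y=X$, taken over $P_a^-(X)\setminus P_b^-(X)$.

\begin{definition}
Let $0<\delta<1$. A point $X\in\cS^j_{\eta,r}(u)$ is \emph{$\delta$-good at scale $\rho$} if
$$
[\delta\rho,\rho/\delta]\subset[r,R]\qquad\text{and}\qquad\cW_{\rho/\delta,\delta\rho}(u,X)\leq\delta\, .
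$$
Otherwise it is \emph{$\delta$-bad at scale $\rho$}.
\end{definition}

\begin{lemma}[Few bad scales]\label{l:bad}
For all $\gamma,\delta\in(0,1)$ there is $Q=Q(\gamma,\delta,\Lambda_2)<\infty$ with the following property. If $\rho_k=\gamma^kR$ and $r\leq\rho_n$, then each $X\in\cS^j_{\eta,r}(u)$ is $\delta$-bad at no more than $Q$ of the scales $\rho_0,\ldots,\rho_{n-1}$.
\end{lemma}

\begin{proof}
Choose an integer $q$ with $\gamma^q\leq\delta$. All but at most $2q$ of the indices satisfy $q\leq k\leq n-q$, and for these we have
$$
[\delta\rho_k,\rho_k/\delta]\subset[\rho_{k+q},\rho_{k-q}]\subset[r,R]\, .
$$
No point lies in more than $2q$ of the sets $P^-_{\rho_{k-q}}(X)\setminus P^-_{\rho_{k+q}}(X)$. By \eqref{struwe}, the corresponding energies $\cW_{\rho_k/\delta,\delta\rho_k}(u,X)$ therefore add up to at most $2q\Lambda_2$. Hence $Q=2q+2q\Lambda_2/\delta$ works.
\end{proof}

\subsection{Cone-splitting for finite sets}\label{ss:splitting}

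We call $Y=(y,s)$ a \emph{center} of $\varphi\in H^1_\loc(\R^m\times\R,N)$ if $Z_Y\varphi=0$ on $\{t<s\}$. Equivalently, $\varphi_{Y,1}$ is backwardly selfsimilar. An \emph{$\ell$-plane} is a translate of $V\times\{0\}$ with $\dim V=\ell$, or of $V\times\R$ with $\dim V=\ell-2$, where $V\subset\R^m$ is a linear subspace.

\begin{lemma}[Cone-splitting]\label{l:splitting}
Let $K$ be a finite nonempty set of centers of $\varphi$. Then there are $\ell\geq0$, $Y\in K$ and $\sigma>0$ such that $K$ lies in an $\ell$-plane and $\varphi_{Y,\sigma}$ agrees on $P_1(0)$ with an $\ell$-selfsimilar map.
\end{lemma}

\begin{proof}
Translate so that $0\in K\subset\{t\leq0\}$. Then $\varphi$ is backwardly selfsimilar. Consequently, if $(y,s)\in K$, then $(\lambda y,\lambda^2s)$ is a center for every $\lambda>0$. Subtracting the equation for this center from $Z_0\varphi=0$ and dividing by $\lambda$, we get
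$$
y\cdot\D\varphi+2\lambda s\,\partial_t\varphi=0\qquad\text{on }\{t<\lambda^2s\}\, .
$$
Letting $\lambda\to0$ along a sequence gives $y\cdot\D\varphi=0$ on $\{t<0\}$, and the same identity then gives $s\,\partial_t\varphi=0$ on $\{t<0\}$. In particular, on $\{t<0\}$ the map $\varphi$ is invariant under $V=\mathrm{span}\{y:(y,s)\in K\}$.

If $K\subset V\times\{0\}$, take $\ell=\dim V$, $Y=0$ and $\sigma=1$.

Otherwise some $Y=(y,s)\in K$ has $s<0$. Then $\varphi(x,t)=\psi(x)$ for $t<0$, where $\psi$ is $V$-invariant and homogeneous of degree zero. As a static map on $\R^m\times\R$, $\psi$ is $\ell$-selfsimilar with $\ell=\dim V+2$, and $K$ lies in the $\ell$-plane $V\times\R$. For $\sigma=\sqrt{-s}$ we have $P_\sigma(Y)\subset\{t<0\}$, so on $P_1(0)$ we obtain $\varphi_{Y,\sigma}(x,t)=\psi(y+\sigma x)=\psi(x)$.
\end{proof}

The next lemma contains the only compactness argument of the paper.

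\begin{lemma}[Covering the good points]\label{l:good}
For every $\gamma\in(0,1)$ there is $\delta\in(0,1)$ such that the following holds for all $u$, $r$ and $\rho$. In any ball of radius $\rho$, the points of $\cS^j_{\eta,r}(u)$ that are $\delta$-good at scale $\rho$ can be covered by at most $(5/\gamma)^j$ balls of radius $\gamma\rho$.
\end{lemma}

\begin{proof}
Suppose that this fails for $\delta=1/\alpha$, $\alpha=2,3,\ldots$, and put $p=\lfloor(5/\gamma)^j\rfloor+1$. Choosing points greedily, we find $u_\alpha,r_\alpha,\rho_\alpha$ and
$$
X^i_\alpha=(x^i_\alpha,t^i_\alpha)\in\cS^j_{\eta,r_\alpha}(u_\alpha)\qquad(i=1,\ldots,p)\, ,
$$
such that these points are $1/\alpha$-good at scale $\rho_\alpha$ and have mutual distances in $[\gamma\rho_\alpha,2\rho_\alpha]$. Note that $\rho_\alpha\leq R/\alpha\to0$. We pass to subsequences without changing notation.

\medskip
\noindent\textbf{The limit.} Consider the charts and rescaled maps
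$$
\Phi^i_\alpha(x,t)=(\exp_{x^i_\alpha}(\rho_\alpha x),\,t^i_\alpha+\rho_\alpha^2t)\, ,\qquad v^i_\alpha=u_\alpha\circ\Phi^i_\alpha\, ,
$$
with frames obtained from a frame at $x^1_\alpha$ by radial parallel transport. In these charts the metrics $\rho_\alpha^{-2}g_M$ converge smoothly on compact sets to the Euclidean metric. Hence we may assume that $(\Phi^1_\alpha)^{-1}\circ\Phi^i_\alpha$ converges in $C^1_\loc$ to the translation by a point $Y^i\in\R^m\times\R$. The points $Y^1,\ldots,Y^p$ have mutual distances in $[\gamma,2]$.

Fix $L>0$ and let $\alpha$ be large. By \eqref{dirichlet}, $\D v^i_\alpha$ is bounded in $L^2(P_L(0))$. By \eqref{struwe} at the point $\Phi^i_\alpha(0,2L^2)$, so is
$$
x\cdot\D v^i_\alpha+2(t-2L^2)\partial_tv^i_\alpha\, ,
$$
because $L^2\leq2L^2-t\leq3L^2$ on $P_L(0)$, which bounds the weight from below. Thus $\partial_tv^i_\alpha$ is bounded in $L^2(P_L(0))$ as well. Since $N$ is compact, Rellich's theorem lets us assume that each $v^i_\alpha$ converges, weakly in $H^1_\loc$ and strongly in $L^2_\loc$, to a map in $H^1_\loc(\R^m\times\R,N)$. Let $\varphi$ be the limit of $v^1_\alpha$. By the convergence of the transition maps, the limit of $v^i_\alpha$ is $\varphi_{Y^i,1}$.

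\medskip
\noindent\textbf{The points $Y^i$ are centers.} The Struwe-energy is scale invariant, and $X^i_\alpha$ is $1/\alpha$-good at scale $\rho_\alpha$. Hence for large $\alpha$,
$$
\int_{P^-_\alpha(0)\setminus P^-_{1/\alpha}(0)}\abs{Z_0v^i_\alpha}^2e^{-\frac{\abs{x}^2}{4\abs{t}}}\abs{t}^{-(m+2)/2}\,dV_\alpha dt\leq\frac1\alpha\, ,
$$
where $dV_\alpha$ is the rescaled volume form. Every compact subset of $\{t<0\}$ eventually lies in the domain of integration. So $Z_0v^i_\alpha\to0$ in $L^2_\loc(\{t<0\})$, and weak convergence shows that $Y^i$ is a center of $\varphi$.

\medskip
\noindent\textbf{The contradiction.} Apply Lemma \ref{l:splitting} to $K=\{Y^1,\ldots,Y^p\}$. We obtain $\ell$, $i$ and $\sigma$ such that $K$ lies in an $\ell$-plane, and such that $(u_\alpha)_{X^i_\alpha,\sigma\rho_\alpha}=(v^i_\alpha)_{0,\sigma}$ converges in $L^2(P_1(0))$ to an $\ell$-selfsimilar map. For large $\alpha$ we have
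$$
\sigma\rho_\alpha\in[\rho_\alpha/\alpha,\alpha\rho_\alpha]\subset[r_\alpha,R]\, .
$$
Since $X^i_\alpha\in\cS^j_{\eta,r_\alpha}(u_\alpha)$, this forces $\ell\leq j$.

In an $\ell$-plane, the Lebesgue measure of a ball is proportional to the $\ell$-th power of its radius. The balls of radius $\gamma/2$ about the points of $K$ are disjoint and lie in $P_{5/2}(Y^1)$. Therefore $p\leq(5/\gamma)^\ell\leq(5/\gamma)^j$, contrary to the choice of $p$.
\end{proof}

\subsection{Conclusion of the proof}\label{ss:conclusion}

\begin{proof}[Proof of Theorem \ref{t:main}]
Define $\gamma\in(0,1)$ by $\gamma^{-\eps}=2\cdot5^j$, and put $A=(5/\gamma)^j$, so that $2A=\gamma^{-j-\eps}$. Take $\delta$ from Lemma \ref{l:good} and then $Q$ from Lemma \ref{l:bad}. Choose $B=B(\gamma,M)\geq1$ such that every ball of radius $\rho\leq R$ can be covered by $B$ balls of radius $\gamma\rho$. Put $\rho_k=\gamma^kR$, and define $n\geq0$ by $\rho_{n+1}<r\leq\rho_n$.

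We may assume that $\cS^j_{\eta,r}(u)$ is nonempty. Let $E_0$ be a maximal subset of it with mutual distances at least $2\rho_n$. This is a finite subset of $P_R$. We choose nonempty sets $E_0\supset E_1\supset\cdots\supset E_n$, with $E_k$ contained in a ball of radius $\rho_k$, by the following rule.
\begin{enumerate}
\item If at least half of the points of $E_k$ are $\delta$-good at scale $\rho_k$, cover these points by at most $A$ balls of radius $\rho_{k+1}$, using Lemma \ref{l:good}. Let $E_{k+1}$ consist of the good points of $E_k$ in a ball that contains the most of them. Then $\#E_k\leq2A\,\#E_{k+1}$.
\item Otherwise, do the same with the $\delta$-bad points of $E_k$, using $B$ balls. Then $\#E_k\leq2B\,\#E_{k+1}$.
\end{enumerate}
The set $E_n$ lies in an open ball of radius $\rho_n$, so it consists of a single point $X$. Whenever the second rule was applied, $X$ was $\delta$-bad at scale $\rho_k$. By Lemma \ref{l:bad}, this happened at most $Q$ times. Thus
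$$
\#E_0\leq(2A)^nB^Q=B^Q\gamma^{-n(j+\eps)}\leq B^Q(R/r)^{j+\eps}\, .
$$
By maximality, the balls of radius $3\rho_n<3r/\gamma$ about the points of $E_0$ cover $T_r(\cS^j_{\eta,r}(u))$. It follows that
$$
\Vol\left(T_r(\cS^j_{\eta,r}(u))\right)\leq c(M)\,(3r/\gamma)^{m+2}B^Q(R/r)^{j+\eps}=Cr^{m+2-j-\eps}\, .\qedhere
$$
\end{proof}

\begin{remark}
Theorem \ref{t:main} remains true without the hypothesis \eqref{dirichlet}. Indeed, we used it only to bound $v^i_\alpha$ in $H^1(P_L(0))$. For this purpose one can instead apply \eqref{struwe} at the images under $\Phi^i_\alpha$ of the $m+2$ points $(0,2L^2)$, $(0,3L^2)$ and $(e_a,2L^2)$, $a=1,\ldots,m$. On $P_L(0)$ the weights are bounded below, and the vector fields converge uniformly to their Euclidean counterparts, which satisfy
$$
Z_{(0,2L^2)}-Z_{(e_a,2L^2)}=\partial_{x_a}\, ,\qquad Z_{(0,2L^2)}-Z_{(0,3L^2)}=2L^2\partial_t\, .
$$
So for large $\alpha$ the Struwe-energy alone controls all first derivatives of $v^i_\alpha$.
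\end{remark}

\begin{thebibliography}{FWWZ25}

\bibitem[CHN13]{CHN13}
J.~Cheeger, R.~Haslhofer, and A.~Naber.
\newblock Quantitative stratification and the regularity of mean curvature flow.
\newblock {\em Geom. Funct. Anal.}, 23(3):828--847, 2013.

\bibitem[CHN15]{CHN15}
J.~Cheeger, R.~Haslhofer, and A.~Naber.
\newblock Quantitative stratification and the regularity of harmonic map flow.
\newblock {\em Calc. Var. Partial Differential Equations}, 53:365--381, 2015. arXiv:1308.2514.

\bibitem[CN13a]{CN13a}
J.~Cheeger and A.~Naber.
\newblock Lower bounds on Ricci curvature and quantitative behavior of singular sets.
\newblock {\em Invent. Math.}, 191(2):321--339, 2013.

\bibitem[CN13b]{CN13b}
J.~Cheeger and A.~Naber.
\newblock Quantitative stratification and the regularity of harmonic maps and minimal currents.
\newblock {\em Comm. Pure Appl. Math.}, 66(6):965--990, 2013.

\bibitem[CS89]{CS89}
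Y.~M. Chen and M.~Struwe.
\newblock Existence and partial regularity results for the heat flow for harmonic maps.
\newblock {\em Math. Z.}, 201(1):83--103, 1989.

\bibitem[FMS15]{FMS15}
M.~Focardi, A.~Marchese, and E.~Spadaro.
\newblock Improved estimate of the singular set of Dir-minimizing $Q$-valued functions via an abstract regularity result.
\newblock {\em J. Funct. Anal.}, 268(11):3290--3325, 2015.

\bibitem[FWWZ25]{FWWZ25}
H.~Fu, W.~Wang, K.~Wu, and Z.~Zhang.
\newblock Stratification and rectifiability of harmonic map flows via tangent measures.
\newblock arXiv:2504.14880, 2025.

\bibitem[Koi26]{Koi26}
R.~Koirala.
\newblock Parabolic rectifiable Reifenberg for measures.
\newblock arXiv:2610.35809, 2026.

\bibitem[LW99]{LW99}
F.-H. Lin and C.~Y. Wang.
\newblock Harmonic and quasi-harmonic spheres.
\newblock {\em Comm. Anal. Geom.}, 7(2):397--429, 1999.

\bibitem[NV17]{NV17}
A.~Naber and D.~Valtorta.
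\newblock Rectifiable-Reifenberg and the regularity of stationary and minimizing harmonic maps.
\newblock {\em Ann. of Math. (2)}, 185(1):131--227, 2017.

\bibitem[Sim96]{Sim96}
L.~Simon.
\newblock {\em Theorems on regularity and singularity of energy minimizing maps}.
\newblock Lectures in Mathematics ETH Z\"urich. Birkh\"auser, Basel, 1996.

\bibitem[Str88]{Str88}
M.~Struwe.
\newblock On the evolution of harmonic maps in higher dimensions.
\newblock {\em J. Differential Geom.}, 28(3):485--502, 1988.

\bibitem[Whi97]{Whi97}
B.~White.
\newblock Stratification of minimal surfaces, mean curvature flows, and harmonic maps.
\newblock {\em J. Reine Angew. Math.}, 488:1--35, 1997.

\end{thebibliography}

\end{document}
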